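\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\z}{\mathbb Z}
\newcommand{\q}{\mathbb Q}
\newcommand{\e}{\mathrm{haut}}
\newcommand{\lp}{\mathcal L}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title[Pinch maps and the top cell]{On pinch maps and the top cell of a simply connected manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a pinch map of a closed simply connected manifold has finite order in the group of homotopy equivalences exactly when an associated class in the rational homology of the free loop space vanishes. This always happens in dimensions at most $7$, while pinch maps of infinite order exist in all higher dimensions. The same invariant is the only obstruction to recovering the oriented rational homotopy type of a manifold from the punctured manifold and the cup product. According to a theorem of Stasheff from 1983, the punctured manifold and the cup product should always determine the rational homotopy type. We prove that this holds in dimensions at most $8$ and is false in all higher dimensions.
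\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a closed, smooth, oriented, simply connected manifold of dimension $n\ge 4$, and let $\dot M$ be the complement of an open disk. Then $M$ is obtained from $\dot M$ by attaching an $n$-cell along the boundary class $\omega_M\in\pi_{n-1}(\dot M)$. The role of this cell is the subject of two classical problems, one about automorphisms and one about classification.

The first problem concerns the group $\e(M)$ of homotopy classes of self-equivalences. Let $\pi_n^0(M)$ be the image of $\pi_n(\dot M)$ in $\pi_n(M)$, which is the kernel of the Hurewicz map. A class $\alpha\in\pi_n^0(M)$ defines the \emph{pinch map}
$$f_\alpha\colon M\longrightarrow M\vee S^n\xrightarrow{\ \mathrm{id}\vee\alpha\ }M .$$
The homomorphism $\alpha\mapsto f_\alpha$ is the first map in the exact sequence of Barcus and Barratt (\cite{BB58}, see also \cite{Ba96})
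\begin{equation}\label{eq:BB}
\pi_n^0(M)\longrightarrow \e(M)\longrightarrow \e(\dot M).
\end{equation}
We denote its image by $\Pi(M)$. To use (\ref{eq:BB}) one has to know which pinch maps are homotopic to the identity. This has been worked out for particular families, such as highly connected manifolds \cite{Ba96}. Recently Kreck, Su and Zhu \cite{KSZ} settled it for $S^2$-bundles over $S^4$ by a comparison with the mapping class group. Pinch maps also enter the bordism descriptions of $\e(M)$ in \cite{HS,Pa}.

The second problem is whether $\dot M$ and the cohomology ring determine $M$. The part of the ring structure which $\dot M$ does not see is the pairing
$$b_M\colon \widetilde H^i(\dot M;\q)\times\widetilde H^{n-i}(\dot M;\q)\to\q,\qquad (p,q)\mapsto\langle p\cup q,[M]\rangle .$$
A theorem of Stasheff \cite[Theorem 1]{St} states that the rational homotopy type of a simply connected Poincar\'e duality space $X\cup e^n$ is determined by $X$ and the cohomology algebra. We consider the weakest reading of this statement, in which the ring isomorphism has to come from the equivalence of the skeleta. A subscript $\q$ denotes rationalization.
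\begin{itemize}
\item[$(\mathrm S_n)$] \emph{If $M$ and $M'$ have dimension $n$, and some homotopy equivalence $\dot M_\q\to\dot M'_\q$ carries $b_M$ to $b_{M'}$, then $M_\q\simeq M'_\q$.}
\end{itemize}

In this paper we solve the first problem up to finite groups, and we show that $(\mathrm S_n)$ is false in general. Both results come from one invariant. Let $Z$ be a simply connected space with free loop space $\lp Z$. The adjoint of $\alpha\in\pi_j(Z)$ is a map $S^{j-1}\to\Omega Z\subset\lp Z$, and its homology class defines a natural homomorphism
$$\lambda\colon\pi_j(Z)\otimes\q\longrightarrow H_{j-1}(\lp Z;\q),$$
which we call the \emph{loop invariant}.

\begin{thm}\label{thm:pinch}
For $\alpha\in\pi_n^0(M)$, the pinch map $f_\alpha$ has finite order in $\e(M)$ if and only if $\lambda(\alpha)=0$. Thus $\lambda$ induces an embedding $\Pi(M)\otimes\q\to H_{n-1}(\lp M;\q)$.
\end{thm}

\begin{thm}\label{thm:pinchdim}
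If $n\le7$, then $\Pi(M)$ is finite.

If $n\ge8$, then for every $r$ there is a closed, smooth, simply connected $n$-manifold $M$ such that $\Pi(M)$ contains a subgroup $\z^r$ represented by diffeomorphisms.
\end{thm}

In particular, a diffeomorphism can be homotopic to the identity on the complement of a point and still have infinite order in $\e(M)$. The next theorem is the corrected form of Stasheff's statement.

\begin{thm}\label{thm:class}
Let $M$ and $M'$ be closed, oriented, simply connected $n$-manifolds. There is a homotopy equivalence $M_\q\to M'_\q$ sending $[M]$ to $[M']$ if and only if there is a homotopy equivalence $\dot M_\q\to\dot M'_\q$ which carries $b_M$ to $b_{M'}$ and carries $\lambda(\omega_M)\in H_{n-2}(\lp\dot M;\q)$ to $\lambda(\omega_{M'})$.
\end{thm}

\begin{thm}\label{thm:counter}
The statement $(\mathrm S_n)$ is true for $n\le8$ and false for $n\ge9$.

More precisely, for every $n\ge9$ there are closed, smooth, simply connected $n$-manifolds $M_1,M_2,\dots$ such that for all $k\ne l$
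\begin{enumerate}
\item there is a homotopy equivalence $\dot M_k\to\dot M_l$ whose induced map on cohomology extends to an orientation-preserving ring isomorphism $H^*(M_l;\z)\cong H^*(M_k;\z)$;
\item $M_k$ and $M_l$ are not rationally homotopy equivalent.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:weights}
Suppose that $\dot M$ has \emph{positive weights}, that is, its minimal model has a second grading which is positive on the generators and preserved by the differential. Then $\Pi(M)$ is finite and the conclusion of $(\mathrm S_n)$ holds for $M$, whatever the dimension. This covers formal manifolds, so applications of Stasheff's theorem to formality are not affected.
\end{rem}

Theorems \ref{thm:pinch} and \ref{thm:class} rest on the duality between derivations of a Sullivan model and free loop homology, which F\'elix and Thomas \cite{FT} used for the higher homotopy groups of the space of self-equivalences. Explicit rational classifications in dimensions $7$ and $8$ are studied in \cite{CN,NN}.

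Most of the work goes into the examples. They have to avoid positive weights, as do the inflexible manifolds of \cite{AL,CL} and the examples in \cite{Co,KNWY}. The first step imitates an observation of Reiffen \cite{Re}: a function which is not quasi-homogeneous can be non-zero in its Jacobian ring, where its differential vanishes. This gives a homotopy class with non-zero loop invariant, but adding that class to an attaching map would change the cup product. The second step removes this defect by passing to matrices over the chain algebra of the loop space.

The paper is organized as follows. In \S\ref{sec:loop} we describe $\lambda$ in algebraic models and prove its vanishing in low degrees. Theorems \ref{thm:pinch} and \ref{thm:class} are proved in \S\ref{sec:top}. The basic example is constructed in \S\ref{sec:example}. In \S\ref{sec:manifolds} we turn it into manifolds and prove Theorems \ref{thm:pinchdim} and \ref{thm:counter}.

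\section{The loop invariant}\label{sec:loop}
Homology and cohomology have rational coefficients unless stated otherwise. We use \cite{FHT} as a reference for rational homotopy theory. In this section $Z$ is simply connected of finite rational type, with minimal Sullivan model $(\Lambda V,d)$. We regard $\alpha\in\pi_j(Z)\otimes\q$ as a linear form on $(\Lambda V)^j$ which vanishes on decomposable elements. Its Hurewicz image is zero if and only if it vanishes on all cocycles.

\subsection{Algebraic descriptions}
Let $\Omega^1=\Lambda V\otimes\delta V$ be the module of K\"ahler differentials. Here $\delta\colon\Lambda V\to\Omega^1$ is the universal derivation, it has degree $0$, and $d\delta=\delta d$. Every $\gamma\in\Omega^1$ is congruent modulo $\Lambda^+V\cdot\delta V$ to $\delta\gamma_0$ for a unique $\gamma_0\in V$.

A derivation $\theta$ of $\Lambda V$ with values in a differential module $N$ corresponds to the module map $\iota_\theta\colon\Omega^1\to N$ with $\iota_\theta\delta=\theta$. If $\theta$ has degree $0$, then
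\begin{equation}\label{eq:cartan}
d\iota_\theta-\iota_\theta d=\iota_{[d,\theta]} .
\end{equation}
Since $\Omega^1$ is semifree, the functor $\Hom_{\Lambda V}(\Omega^1,-)$ preserves quasi-isomorphisms.

\begin{lem}\label{lem:lambda}
Let $\fl$ be a positively graded differential Lie model of $Z$. For $\alpha\in\pi_j(Z)\otimes\q=H_{j-1}(\fl)$ the following are equivalent.
\begin{enumerate}
\item $\lambda(\alpha)=0$.
\item $\alpha(\gamma_0)=0$ for every cocycle $\gamma\in\Omega^1$ of degree $j$.
\item $\alpha$ maps to zero in the Hochschild homology $HH_{j-1}(U\fl)$ of the enveloping algebra.
\end{enumerate}
\end{lem}
\begin{proof}
By \cite{VS}, the space $\lp Z$ has the model $\Lambda V\otimes\Lambda(sV)$ with $|sv|=|v|-1$, and the inclusion of $\Omega Z$ corresponds to setting $V$ equal to zero. This model is the direct sum of the subcomplexes $\Lambda V\otimes\Lambda^k(sV)$, and the summand with $k=1$ is a shifted copy of $\Omega^1$. The class $\lambda(\alpha)$ evaluates on this summand by $\gamma\mapsto\pm\alpha(\gamma_0)$, and on the others by zero. Hence (1) is equivalent to (2).

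The algebra $U\fl$ is quasi-isomorphic to $C_*(\Omega Z)$, and $\alpha$ corresponds to the homology class of its adjoint \cite[\S26]{FHT}. Moreover $HH_*(C_*(\Omega Z))\cong H_*(\lp Z)$, compatibly with the maps from $H_*(\Omega Z)$ \cite{Go}. Hence (1) is equivalent to (3).
\end{proof}

\subsection{Hopf invariants}
We say that $\alpha\in\pi_j(Z)\otimes\q$ has \emph{trivial Hopf invariants} if $\alpha(u)=0$ whenever $du$ is a sum of products of two cocycles of positive degree. The empty sum is allowed, so such a class has zero Hurewicz image. The property is preserved by maps of spaces.

\begin{lem}\label{lem:hopf}
Let $(\mathbb L(W),\partial)$ be the minimal free Lie model of $Z$. Then $\alpha$ has trivial Hopf invariants if and only if it is represented by a cycle of bracket length at least $3$.
\end{lem}
\begin{proof}
We may assume that $\alpha\ne0$. Both conditions imply that the Hurewicz image is zero, so we may also assume that $\alpha$ is represented by a decomposable cycle $a$.

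The space $Y=Z\cup_\alpha e^{j+1}$ is modelled by the subalgebra $\ker\alpha\subset\Lambda V$. The cohomology class of the new cell is $[du]$, where $\alpha(u)=1$. Thus $\alpha$ has trivial Hopf invariants exactly when this class is indecomposable in $H^*(Y)$. Equivalently, some homology class of $Y$ contains the new cell with coefficient $1$ and annihilates all products.

The minimal Lie model of $Y$ is $\mathbb L(W\oplus\q e)$ with $\partial e=a$, and the quadratic part of its differential is dual to the cup product. So the condition says that $\partial(e-w)=a-\partial w$ has bracket length at least $3$ for some $w\in W$.
\end{proof}

\subsection{Vanishing results}
\begin{prop}\label{prop:vanish}
Let $\alpha\in\pi_j(Z)\otimes\q$ have zero Hurewicz image. Then $\lambda(\alpha)=0$ in each of the following cases:
\begin{enumerate}
\item $Z$ has positive weights;
\item $j\le6$;
\item $j=7$, and either $H^6(Z)=0$ or $\alpha$ has trivial Hopf invariants.
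\end{enumerate}
\end{prop}
\begin{proof}
Let $\gamma\in\Omega^1$ be a cocycle of degree $j$. We have to show that $\alpha(\gamma_0)=0$.

In case (1) we may assume that $\gamma$ is homogeneous of weight $k>0$. Let $\theta$ be the derivation which multiplies each element by its weight. By (\ref{eq:cartan}), $\iota_\theta\gamma$ is a cocycle. Its linear part is $k\gamma_0$, so $\alpha(\gamma_0)=0$.

In the other cases we may assume $j\ge3$, by the Hurewicz theorem. Write $\gamma=\delta v-\gamma'$ with $v=\gamma_0$, and put $h=dv$, so that $\delta h=d\gamma'$. Count $\delta V$ with word length $1$. Then $\gamma'$ has length at least $2$ and $d\gamma'$ has length at least $3$. Since $\delta$ preserves length and is injective on $\Lambda^+V$, we get $h\in\Lambda^{\ge3}V$.

Now let $\theta$ be the derivation with $\theta(x)=(|x|-1)x$ for $x\in V$. It multiplies a monomial of degree $i$ and length $k$ by $i-k$. Therefore $[d,\theta]$ maps $V$ into $\Lambda^{\ge3}V$, and modulo $\Lambda^{\ge4}V$ we have
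$$(j-2)h\equiv\theta(h)=\iota_\theta d\gamma'=d\iota_\theta\gamma'-\iota_{[d,\theta]}\gamma'\equiv d\iota_\theta\gamma' .$$
So $u=v-\iota_\theta\gamma'/(j-2)$ has linear part $\gamma_0$ and satisfies $du\in\Lambda^{\ge4}V$.

If $j\le6$, then $du=0$ for degree reasons, and $\alpha(u)=0$. If $j=7$, then $du\in\Lambda^4(V^2)$, so $du=\sum x_ic_i$ with cocycles $x_i$ of degree $2$ and $c_i$ of degree $6$. This gives $\alpha(u)=0$ when $\alpha$ has trivial Hopf invariants. When $H^6(Z)=0$ we write $c_i=dc_i'$ and apply $\alpha$ to the cocycle $u-\sum x_ic_i'$.
\end{proof}

\section{The top cell}\label{sec:top}
\subsection{Pinch maps}
\begin{proof}[Proof of Theorem \ref{thm:pinch}]
Write $M=\dot M\cup D^n$, with base point on $\partial D^n$, and arrange that $f_\alpha$ is the identity on $\dot M$.

Suppose first that $f_\alpha$ is homotopic to the identity. As $M$ is simply connected, the homotopy can be chosen based. It is a lift $\sigma\colon M\to M^I$ of $(\mathrm{id},f_\alpha)$ along the fibration $M^I\to M\times M$, and it sends $\dot M$ into $\lp M$. Under the isomorphism
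$$\pi_n(M^I,\lp M)\cong\pi_n(M\times M,\Delta),$$
where $\Delta$ is the diagonal, $\sigma|_{D^n}$ corresponds to the image of $(0,\alpha)\in\pi_n(M\times M)$. Hence $\sigma|_{\partial D^n}$ is, up to sign, homotopic in $\lp M$ to the adjoint of $\alpha$. This sphere bounds the singular manifold $\sigma|_{\dot M}$, so $\lambda(\alpha)=0$. If $f_\alpha$ has finite order $k$, we apply this argument to $k\alpha$.

Conversely, assume $\lambda(\alpha)=0$. Let $\Lambda V$ be the minimal model of $M$. Choose a surjective quasi-isomorphism $\rho\colon\Lambda V\to A$ with $A^{>n}=0$, and $u\in A^n$ with $\langle u,[M]\rangle=1$. Since $u\cdot A^+=0$, the formula $\vartheta(a)=\alpha(a)u$ defines a derivation $\Lambda V\to A$ of degree $0$ which commutes with $d$. The map $f_\alpha$ differs from the identity by $\alpha$ on the top cell, so it is modelled by $\rho+\vartheta\colon\Lambda V\to A$.

By Poincar\'e duality, $A$ is quasi-isomorphic as a $\Lambda V$-module to the linear dual of $\Lambda V$, shifted by $n$. Consequently
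$$H^0\bigl(\Hom_{\Lambda V}(\Omega^1,A)\bigr)\longrightarrow H^n(\Omega^1)^*,\qquad [\theta]\longmapsto\bigl(\gamma\mapsto\langle\iota_\theta\gamma,[M]\rangle\bigr)$$
is an isomorphism. It sends $[\vartheta]$ to the form $\gamma\mapsto\alpha(\gamma_0)$, which is zero by Lemma \ref{lem:lambda}. Since $\rho$ is surjective, there is a derivation $\theta$ of $\Lambda V$ of degree $-1$ such that $D=d\theta+\theta d$ satisfies $\rho D=\vartheta$.

The derivation $D$ raises word length. It is therefore locally nilpotent, and $\vartheta D=0$. Thus $\rho\circ\exp D=\rho+\vartheta$. An automorphism of the form $\exp(d\theta+\theta d)$ is homotopic to the identity \cite[\S6]{Su}, so the rationalization of $f_\alpha$ is homotopic to the identity. The kernel of $\e(M)\to\e(M_\q)$ is finite \cite[\S10]{Su}, and hence $f_\alpha$ has finite order.
\end{proof}

\subsection{Attaching maps}
Let $X$ be simply connected of finite rational type, with $H^i(X)=0$ for $i\ge n-1$. Let $\Lambda V$ be its minimal model and put $\pi=\pi_{n-1}(X)\otimes\q$. For $\omega\in\pi$ let $b_\omega$ be the cup product pairing of $X\cup_\omega e^n$ on $\widetilde H^*(X)$. Up to a universal sign,
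$$b_\omega([p],[q])=\omega(u),\qquad\text{where } du=pq .$$
So $b_\omega$ is linear in $\omega$, and it is zero exactly when $\omega$ has trivial Hopf invariants.

\begin{lem}\label{lem:tangent}
Suppose that $\omega\neq 0$ and that $b_\omega$ is non-singular. If $\alpha\in\pi$ and $\lambda(\alpha)=0$, then $\alpha=\omega\circ\theta$ for a derivation $\theta$ of $\Lambda V$ of degree $0$ which commutes with $d$.
\end{lem}
\begin{proof}
Let $I=\{u\in\Lambda^+V\mid\omega(u)=0\}$. This is a differential ideal with $H(I)=\widetilde H^*(X\cup_\omega e^n)$. Choose a linear form $\int$ on $I^n=(\Lambda V)^n$ with $\int du=\omega(u)$ for all $u\in(\Lambda V)^{n-1}$. Since $b_\omega$ is non-singular, the pairing $(a,c)\mapsto\int ac$ gives a quasi-isomorphism from $I$ to the shifted linear dual of $\Lambda V$. As in the previous proof, we obtain
$$H^1\bigl(\Hom_{\Lambda V}(\Omega^1,I)\bigr)\cong H^{n-1}(\Omega^1)^* .$$

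Choose a derivation $\theta_0$ of degree $0$ with $\theta_0(V)\subset V$ and $\omega\circ\theta_0=\alpha$. The cocycle $[d,\theta_0]$ has decomposable values, so it takes values in $I$. For a cocycle $\gamma\in\Omega^1$ of degree $n-1$, formula (\ref{eq:cartan}) and Lemma \ref{lem:lambda} give
$$\int\iota_{[d,\theta_0]}\gamma=\int d\iota_{\theta_0}\gamma=\omega(\iota_{\theta_0}\gamma)=\alpha(\gamma_0)=0 .$$
Hence $[d,\theta_0]=[d,\theta_1]$ for a derivation $\theta_1$ with values in $I$. Take $\theta=\theta_0-\theta_1$.
\end{proof}

\begin{prop}\label{prop:orbit}
\begin{enumerate}
\item The group $\e(X_\q)$ acts on $\lambda(\pi)\subset H_{n-2}(\lp X)$ through a finite group.
\item Let $\omega,\omega'\in\pi$. If $b_\omega=b_{\omega'}$ is non-singular and $\lambda(\omega)=\lambda(\omega')$, then some element of $\e(X_\q)$ carries $\omega$ to $\omega'$.
\end{enumerate}
\end{prop}
\begin{proof}
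Let $G$ be the automorphism group of the finitely generated differential algebra $\Lambda V^{\le n-1}$. It is a linear algebraic group over $\q$, whose Lie algebra consists of the derivations of degree $0$ commuting with $d$. Since $H^{\ge n-1}(X)=0$, every element of $G(\q)$ extends to an endomorphism of $\Lambda V$. The extension is a quasi-isomorphism, hence an automorphism. So $G(\q)$ and $\e(X_\q)$ have the same image in $GL(\pi)$. The kernels of $\lambda$ and of $\omega\mapsto b_\omega$ are $G$-submodules of $\pi$, because their algebraic descriptions involve only $\Lambda V^{\le n-1}$ and commute with extension of scalars.

(1) Let $\theta$ be in the Lie algebra of $G$ and let $\gamma\in\Omega^1$ be a cocycle of degree $n-1$. Then $\iota_\theta\gamma$ is a cocycle of degree $n-1$, hence a coboundary. For every $\omega\in\pi$ it follows that $(\omega\circ\theta)(\gamma_0)=\omega(\iota_\theta\gamma)=0$. Thus the identity component of $G$ acts trivially on $\pi/\ker\lambda$.

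(2) We may assume $\widetilde H^*(X)\ne0$. Put
$$\pi'=\{\alpha\in\pi\mid b_\alpha=0,\ \lambda(\alpha)=0\},\qquad P=\omega+\pi' .$$
Let $G_1$ be the identity component of the stabilizer of the affine space $P$. Take a Levi decomposition $G_1=U\rtimes R$ over $\q$, with $U$ unipotent and $R$ reductive. By complete reducibility, $R$ fixes a rational point $\omega_0\in P$.

By Lemma \ref{lem:tangent}, each $\alpha\in\pi'$ has the form $\omega_0\circ\theta$ with $\theta$ in the Lie algebra of $G$. Such a $\theta$ is tangent to $G_1$, because it maps $\omega_0$ into $\pi'$. As $R$ fixes $\omega_0$, the orbit $U\omega_0$ is open in $P$. Orbits of unipotent groups on affine varieties are closed, so $U\omega_0=P$. The stabilizer of $\omega_0$ in $U$ is unipotent and therefore has trivial first Galois cohomology. Hence $U(\q)$ is transitive on $P(\q)$, which contains $\omega$ and $\omega'$.
\end{proof}

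\begin{proof}[Proof of Theorem \ref{thm:class}]
The space $\dot M$ has the homotopy type of a complex of dimension at most $n-2$. The pair $(M'_\q,\dot M'_\q)$ is $(n-1)$-connected, and its $n$-th homotopy group is $H_n(M')$. Therefore an equivalence $M_\q\to M'_\q$ of degree $c\in\q^\times$ restricts, after a homotopy, to a map
\begin{equation}\label{eq:restrict}
\varphi\colon\dot M_\q\to\dot M'_\q\qquad\text{with}\qquad\varphi_*\omega_M=c\,\omega_{M'} .
\end{equation}
This map is an isomorphism on homology, hence an equivalence. For $c=1$ it preserves the pairing and the loop invariant.

Conversely, let $\varphi$ be an equivalence which preserves both. By Proposition \ref{prop:orbit}(2), we can compose it with a self-equivalence of $\dot M'_\q$ so that $\varphi_*\omega_M=\omega_{M'}$. It then extends over the top cell to an equivalence of degree $1$.
\end{proof}

\section{A class with non-zero loop invariant}\label{sec:example}
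This section proves that the bound in Proposition \ref{prop:vanish} is sharp.

\begin{thm}\label{thm:example}
For every $m\ge9$ there are a simply connected rational space $K$ of finite type with $H^i(K)=0$ for $i>m-3$, and a class $\beta\in\pi_{m-1}(K)$ with trivial Hopf invariants and $\lambda(\beta)\ne0$.
\end{thm}

\subsection{A labelled graph}
Fix $m\ge9$. We consider finite graphs in which each edge $x$ carries an integer label $|x|\ge2$. A \emph{product vertex} is a vertex of valence $3$ or $4$ whose labels add up to $m$. A \emph{Massey vertex} is a vertex of valence $4$ whose labels add up to $m+1$. An edge is \emph{heavy} if its label is at least $3$. Since $m\ge9$, every vertex of either kind has a heavy edge.

\begin{lem}\label{lem:graph}
There is a finite bipartite labelled graph $\Gamma$ such that
\begin{enumerate}
\item every vertex is a product vertex or a Massey vertex;
\item the numbers of black and white vertices are different;
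\item $\Gamma$ has no multiple edges, and every reduced edge path of length at most $3$ lies on an embedded cycle.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathcal D=\{2,\dots,m-4\}$. Call the multiset of labels at a possible product or Massey vertex a \emph{type}, and regard it as a vector in $\z^{\mathcal D}$.

We claim that no function $t\colon\mathcal D\to\q$ has sum $1$ on every type. Comparing the types $(2,i+1,m-3-i)$ and $(3,i,m-3-i)$ for $2\le i\le m-5$ shows that such a function is affine, say $t(i)=ai+b$. Then
$$am+3b=am+4b=a(m+1)+4b=1,$$
which is impossible.

By linear algebra there are integers $c_\tau$, indexed by the types, with $\sum c_\tau\tau=0$ and $\sum c_\tau\ne0$. Take $|c_\tau|$ vertices of type $\tau$, black if $c_\tau>0$ and white if $c_\tau<0$. Each label occurs equally often at the two colours, so the half-edges can be joined to form a bipartite graph. Some component $\Gamma_0$ of this graph satisfies (1) and (2), and so does every finite cover of $\Gamma_0$.

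All valences in $\Gamma_0$ are at least $3$. Hence every reduced path of length $3$ is part of a cyclically reduced closed path of length at least $4$. By M.~Hall's theorem in the form of \cite[\S6]{Stl}, an immersion of finite graphs factors as an embedding followed by a finite covering. So this closed path lifts to an embedded cycle in some finite cover. Let $\Gamma$ be a finite regular cover of $\Gamma_0$ which dominates the finitely many covers obtained in this way.

The preimage of an embedded cycle is a union of embedded cycles, and the deck group is transitive on the lifts of a path. Therefore each reduced path of length $3$ in $\Gamma$ lies on an embedded cycle of length at least $4$. This implies (3).
\end{proof}

We identify a vertex $S$ with the set of its edges, and put $\varepsilon_S=1$ for black and $\varepsilon_S=-1$ for white vertices. By (3), two distinct vertices have at most one edge in common.

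\subsection{A Sullivan algebra}\label{subsec:sullivan}
For each edge $x$ take a closed generator $x$ of degree $|x|$. For a product vertex $S$, let $h_S$ be the product of its edges in some order. For a Massey vertex $S=\{a,b,c,e\}$ put
$$p_1=ab,\qquad q_1=ce,\qquad p_2=ac,\qquad q_2=\pm be,$$
with the sign chosen so that $p_1q_1+p_2q_2=0$. Adjoin four generators $y_1,y_2,z_1,z_2$ belonging to this vertex, and set
$$dy_i=p_i,\qquad dz_i=q_i,\qquad h_S=y_1q_1+y_2q_2 .$$
Let $A_0$ be the resulting Sullivan algebra. Every $h_S$ is a cocycle of degree $m$.

The algebra $A_0$ has a multigrading by multisets of edges which is preserved by $d$. The generator $x$ has multidegree $\{x\}$, and $y_i$ and $z_i$ have the multidegrees of $p_i$ and $q_i$. The part of multidegree $S$ involves only the edges of $S$ and the generators belonging to $S$.

The cocycle $h_S$ is not exact. For a product vertex it spans the part of multidegree $S$. For a Massey vertex, the elements of this multidegree and of degree $m-1$ are spanned by $y_1z_1$ and $y_2z_2$. The differential of $y_iz_i$ contains the monomial $p_iz_i$, which does not occur in $h_S$. We can therefore choose a linear form $\int_S$ on $A_0$, supported in degree $m$ and multidegree $S$, which vanishes on coboundaries and has $\int_Sh_S=1$.

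Next we compute $\delta h_S$. At a Massey vertex we have
$$\delta(y_iq_i)=\pm q_i\,\delta y_i+y_i\,\delta q_i,\qquad d(z_i\,\delta y_i)=q_i\,\delta y_i\pm z_i\,\delta p_i .$$
So for every vertex we can write
\begin{equation}\label{eq:xi}
\delta h_S=d\gamma_S+\sum_{x\in S}\xi_{S,x}\,\delta x .
\end{equation}
Here $\gamma_S=0$ for a product vertex, $\gamma_S=\sum\pm z_i\,\delta y_i$ for a Massey vertex, and $\xi_{S,x}\in A_0$ is decomposable of multidegree $S\smallsetminus\{x\}$. Applying $d$ to (\ref{eq:xi}) shows that each $\xi_{S,x}$ is a cocycle. The derivation which multiplies a monomial by the multiplicity of $x$ in its multidegree commutes with $d$. Contracting (\ref{eq:xi}) with it shows that $h_S$ is cohomologous to $\xi_{S,x}\,x$. Hence
\begin{equation}\label{eq:euler}
\int_S\xi_{S,x}\,x=1\qquad(x\in S).
\end{equation}

For an edge $x$ with endpoints $S$ and $S'$ put $\xi_x=\xi_{S,x}+\xi_{S',x}$. Let $A_1$ be obtained from $A_0$ by adjoining generators $x^*$ with $dx^*=\xi_x$. Finally put
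$$h=\sum_Sh_S,\qquad \Lambda V=A_1\otimes\Lambda(v),\qquad dv=h .$$
Since $|x^*|=m-1-|x|\ge3$, this is the minimal model of a simply connected rational space $Z$. Let $\alpha\in\pi_{m-1}(Z)$ be the linear form which takes the coefficient of $v$. Define $\int=\sum_S\varepsilon_S\int_S$ on $A_0$, and extend it to $A_1$ by zero on the ideal generated by the $x^*$.

\begin{lem}\label{lem:Z}
We have $\lambda(\alpha)\ne0$. The form $\int$ vanishes on the coboundaries of $A_1$, and $\int h\ne0$.
\end{lem}
\begin{proof}
By (\ref{eq:xi}), the element $\gamma=\delta v-\sum_S\gamma_S-\sum_xx^*\delta x$ is a cocycle. It has $\gamma_0=v$, so $\lambda(\alpha)\ne0$ by Lemma \ref{lem:lambda}.

For the second assertion it suffices to show that $\int\xi_xu=0$ for every monomial $u\in A_0$. The multidegree of $\xi_{S,x}u$ contains at least two edges of $S$. It can be a vertex only if that vertex is $S$ and $u=x$. In this case (\ref{eq:euler}) gives $\int\xi_xx=\varepsilon_S+\varepsilon_{S'}=0$.

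Finally $\int h=\sum_S\varepsilon_S\ne0$ by Lemma \ref{lem:graph}(2).
\end{proof}

\subsection{Removing the Hopf invariants}
The next lemma kills certain homology classes while keeping the loop invariant non-zero. It applies to any simply connected minimal Sullivan algebra $\Lambda V$ of finite type with an additional $\z^r$-grading preserved by $d$. We write $w_1,\dots,w_r$ for the components of this grading and call them weights.

A homology class is represented by a \emph{cycle}, that is, a linear form $\zeta$ on $\Lambda V$ which vanishes on coboundaries. We call a homogeneous cycle $\zeta$ \emph{removable} if there is an index $i$ with the following property: whenever $u,u'$ are homogeneous and $\zeta(uu')\ne0$, one of $u,u'$ has $w_i=0$, and the other has $w_i=1$ and degree at least $3$.

\begin{lem}\label{lem:remove}
Let $Z$ be the rational space of such an algebra, and let $\alpha\in\pi_j(Z)$ have all weights zero and $\lambda(\alpha)\ne0$. Then there is a map $g\colon Z\to Z'$ to a simply connected rational space of finite type such that $\lambda(g_*\alpha)\ne0$, and $g_*[\zeta]=0$ for every removable cycle $\zeta$.
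\end{lem}
\begin{proof}
Let $C$ be the coalgebra dual to $\Lambda V$, with the same weights. Let $\fl=\mathbb L(s^{-1}\overline C)$ be Quillen's Lie model, and put $U=U\fl$. The natural quasi-isomorphism from $C$ to the Chevalley--Eilenberg complex $C_*(\fl)$ preserves weights \cite[\S22]{FHT}.

Let $E_0$ be the graded vector space with basis $e_0,e_1,e_2$ in degrees $0,1,2$. Define operators
$$R\colon e_0\mapsto e_1\mapsto e_2\mapsto0,\qquad F\colon e_2\mapsto e_1\mapsto e_0\mapsto0 .$$
Their graded commutator $H=RF+FR=\mathrm{diag}(1,2,1)$ is invertible. Put $E=E_0^{\otimes r}$, and let $R_i,F_i,H_i$ act on the $i$-th factor. Note that $E$ has Euler characteristic $1$.

Give the differential algebra $\End(E)\otimes U$ its commutator bracket. Let $\fg$ be the differential Lie subalgebra consisting of all elements of degree at least $2$ and the cycles of degree $1$, and let $Z'$ be the rational space with Lie model $\fg$. The $H_i$ commute and have degree $0$, so
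$$g(u)=H_1^{w_1(u)}\cdots H_r^{w_r(u)}\otimes u$$
defines a morphism $g\colon\fl\to\fg$.

Represent $\alpha$ by a cycle $a\in\fl$ of weight zero. Then $g(a)=1\otimes a$. The inclusion of $\fg$ and the Morita trace give maps
$$HH_*(U\fg)\longrightarrow HH_*(\End(E)\otimes U)\longrightarrow HH_*(U).$$
They send $[1\otimes a]$ to $\chi(E)[a]=[a]$. By Lemma \ref{lem:lambda} this class is non-zero, and therefore $\lambda(g_*\alpha)\ne0$.

Now let $\zeta\ne0$ be removable, say with $i=1$. The elements $u$ with $\zeta(u\cdot\Lambda V)=0$ form a homogeneous differential ideal. The dual of the quotient by this ideal is a subcoalgebra $C'\subset C$ containing $\zeta$. On $C'$ the weight $w_1$ takes only the values $0$ and $1$. The part with $w_1=1$ contains $\zeta$ and lies in degrees at least $3$.

Let $\fl'_0$ and $\fl'_1$ be the parts of $\mathbb L(s^{-1}\overline{C'})\subset\fl$ with $w_1=0$ and $w_1=1$. Then $\fl'_1$ lies in degrees at least $2$, and the image of $\zeta$ in $C_*(\fl)$ is a cycle
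$$c\in\Lambda(s\fl'_0)\otimes s\fl'_1 .$$
For $u\in\fl'_1$ put
$$g'(u)=F_1H_2^{w_2(u)}\cdots H_r^{w_r(u)}\otimes u .$$
This element lies in $\fg$: it has degree $|u|-1\ge1$, and it is a cycle when $|u|=2$, because $\fl'_1$ is zero in degree $1$. The elements of $g(\fl'_0)$ act as the identity on the first factor of $E$. It follows that $g'$ is a map of differential $\fl'_0$-modules of degree $-1$, and that the cycle $R_1\otimes1\in\fg$ satisfies
$$[R_1\otimes1,\,g(\fl'_0)]=0,\qquad [R_1\otimes1,\,g'(u)]=g(u).$$

Apply $g$ to the factors of $c$ in $\fl'_0$, and $g'$ to the factor in $\fl'_1$. The result is a cycle $c'\in C_*(\fg)$ with $\mathrm{ad}(R_1\otimes1)\,c'=\pm g(c)$. By Cartan's homotopy formula, a cycle of $\fg$ acts as zero on the homology of $C_*(\fg)$. Hence $g(c)$ is a boundary.
\end{proof}

We return to the algebra of \S\ref{subsec:sullivan}. Let $T$ be an oriented embedded cycle in $\Gamma$. Put $w_T(x)=1$ if $T$ runs through $x$ from black to white, $w_T(x)=-1$ if it runs from white to black, and $w_T(x)=0$ otherwise. These numbers add up to zero at each vertex. Extend $w_T$ to $A_0$ through the multigrading, and put $w_T(x^*)=-w_T(x)$ and $w_T(v)=0$. Then $d$ preserves $w_T$. Letting $T$ run over all oriented embedded cycles, we obtain a grading for which $\alpha$ has weight zero. Let $g\colon Z\to Z'$ be the map provided by Lemma \ref{lem:remove}.

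\begin{lem}\label{lem:isotropic}
Let $p,q\in A_1$ be cocycles of positive degrees adding up to $m$, whose classes in $H^*(Z)$ lie in the image of $g^*$. Then $\int pq=0$.
\end{lem}
\begin{proof}
Every removable cycle vanishes on $p$ and $q$. We exhibit three families of such cycles.

(a) For an edge $x$, let $\kappa_x(u)$ be the coefficient of $x$ in $u$. This is a cycle. If $x$ is heavy it is removable: use any $T$ with $w_T(x)=1$.

(b) For an edge $x$ with endpoints $S,S'$, let $\zeta_x(u)=\int ux$ for $u$ of degree $m-|x|$. This is a cycle by Lemma \ref{lem:Z}. Suppose that $x$ is not heavy. Choose heavy edges $a\in S$ and $a'\in S'$, and an embedded cycle $T$ through the path $a,x,a'$, oriented so that $w_T(x)=-1$. If $u,u'$ are monomials with $\zeta_x(uu')\ne0$, their multidegrees partition $S\smallsetminus\{x\}$ or $S'\smallsetminus\{x\}$. In these sets $a$ and $a'$ have weight $1$, and the other edges have weight $0$. A monomial whose multidegree contains a heavy edge has degree at least $3$. So $\zeta_x$ is removable.

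(c) Let $S=I\sqcup J$ be a product vertex of valence $4$, split into two pairs. Let $\kappa_I(u)$ be the coefficient in $u$ of the product of the two edges of $I$. This monomial occurs in no coboundary, so $\kappa_I$ is a cycle. One of the pairs, say $I$, contains a heavy edge $a$. Choose $T$ through $a$ and an edge of $J$, with $w_T(a)=1$. The other edge of $I$ has weight $0$, so $\kappa_I$ is removable.

Write $p_I$ for the component of $p$ in $A_0$ of multidegree $I$, and similarly for $q$. Then
$$\int pq=\sum_S\varepsilon_S\sum_{S=I\sqcup J}\int_Sp_Iq_J ,$$
where $I$ and $J$ are non-empty. The terms with $|J|=1$ add up to $\sum_x\zeta_x(p)\kappa_x(q)$, which is zero by (a) and (b). The same holds for the terms with $|I|=1$. At a product vertex, the terms with $|I|=|J|=2$ are $\pm\kappa_I(p)\kappa_J(q)$, and they vanish by (c).

It remains to treat $|I|=|J|=2$ at a Massey vertex $S=\{a,b,c,e\}$. Each of the monomials $dy_i$, $dz_i$ occurs in the differential of no other monomial. So the cocycles $p$ and $q$ contain no linear term $y_i$ or $z_i$. Hence $p_Iq_J$ is a multiple of $abce$. This monomial has degree $m+1$, so the multiple is zero.
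\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
We first show that $g_*\alpha$ has trivial Hopf invariants. Let $u$ be an element of degree $m-1$ in the minimal model of $Z'$ such that $du$ is a sum of products of cocycles of positive degree. Write $g^*u=cv+u'$, with $c=(g_*\alpha)(u)$ and $u'\in A_1$. Then $ch+du'$ is a sum of products to which Lemma \ref{lem:isotropic} applies; the factors lie in $A_1$ because their degrees are at most $m-2$. Applying $\int$ gives $c\int h=0$. So $c=0$ by Lemma \ref{lem:Z}.

By Lemma \ref{lem:hopf}, $g_*\alpha$ is represented in the minimal Lie model $\mathbb L(W)$ of $Z'$ by a cycle of degree $m-2$ and bracket length at least $3$. This cycle lies in $\mathbb L(W_{\le m-4})$. Let $K$ be the rational space of this subalgebra, and let $\beta\in\pi_{m-1}(K)$ be the class of the cycle. The cohomology of $K$ vanishes above degree $m-3$, and $\beta$ has trivial Hopf invariants by Lemma \ref{lem:hopf}. Finally $\lambda(\beta)\ne0$, since it maps to $\lambda(g_*\alpha)$.
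\end{proof}

\section{Construction of the manifolds}\label{sec:manifolds}
We use the following consequence of Sullivan's realization theorem \cite[Theorem 13.2]{Su}, proved in \cite[\S3]{MSZ}. The manifold has as its model the square-zero extension of a model of $K$ by its shifted dual.

\begin{lem}\label{lem:double}
Let $n\ge5$, and let $K$ be a simply connected rational space of finite type with $H^i(K)=0$ for $i>n-2$. Then $K$ is a homotopy retract of $N_\q$ for some closed, smooth, simply connected $n$-manifold $N$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:pinchdim}]
The group $\Pi(M)$ is finitely generated and abelian, and $H^{n-1}(M)=0$. For $n\le7$ it is therefore finite by Theorem \ref{thm:pinch} and Proposition \ref{prop:vanish}.

Let $n\ge8$, and take $(K,\beta)$ from Theorem \ref{thm:example} with $m=n+1$. Apply Lemma \ref{lem:double} to the wedge of $r$ copies of $K$, and call the resulting manifold $M$. Suitable multiples of the $r$ copies of $\beta$ come from $\pi_n^0(M)$. Their loop invariants are linearly independent, as one sees by retracting to the wedge summands. By Theorem \ref{thm:pinch}, their pinch maps generate a subgroup $\z^r$ of $\Pi(M)$.

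Pinch maps act trivially on cohomology. The diffeomorphisms of $M$ represent a subgroup of finite index in the group of self-equivalences which preserve the rational Pontrjagin classes \cite[Theorem 13.3]{Su}. So they represent a subgroup of finite index in $\z^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $n\le8$, and let $\varphi\colon\dot M_\q\to\dot M'_\q$ be an equivalence preserving the pairings. Then $\varphi_*\omega_M-\omega_{M'}$ has trivial Hopf invariants and degree at most $7$. Its loop invariant vanishes by Proposition \ref{prop:vanish}, and Theorem \ref{thm:class} gives $M_\q\simeq M'_\q$.

Now let $n\ge9$. Take $(K,\beta)$ from Theorem \ref{thm:example} with $m=n$, and let $N$ be the manifold which Lemma \ref{lem:double} associates with $K\vee K$. For dimension reasons, the map $K\vee K\to N_\q$ factors through $\dot N_\q$. Let $\alpha_1,\alpha_2\in\pi_{n-1}(\dot N)$ represent non-zero multiples of the two copies of $\beta$. Both have trivial Hopf invariants. We change the attaching map of $N$ by these classes, smooth the resulting complexes, and then distinguish them.

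\smallskip
\emph{Step 1: Poincar\'e complexes.}
The stable normal bundle of $N$ sends $\alpha_i$ to an element of $\pi_{n-1}(BSO)$ with zero rational Hurewicz image. Such an element has finite order. After replacing the $\alpha_i$ by multiples, the bundle extends to a bundle $\nu$ over
$$Y=N\cup_{\alpha_1}e^n\cup_{\alpha_2}e^n .$$
The group $H_n(Y;\z)$ is free on $[N]$ and the classes $e_1,e_2$ of the new cells. In lower degrees, $Y$ has the integral homology and cohomology of $\dot N$.

Since $b_{\alpha_i}=0$, the cap product with $e_i$ from $H^j(Y;\z)$ to $H_{n-j}(Y;\z)$ has finite image for $0<j<n$. Also, the stable Hurewicz map is a rational isomorphism. So there is an integer $c>0$ such that these cap products vanish for $ce_1$ and $ce_2$, and such that both classes correspond to spherical classes in the Thom spectrum of $\nu$. For $k\in\z$ put
$$\omega_k=\omega_N+c\alpha_1+ck\alpha_2,\qquad P_k=\dot N\cup_{\omega_k}e^n .$$
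The identity of $\dot N$ extends to a map $P_k\to Y$ which sends $[P_k]$ to $[N]+ce_1+cke_2$. Therefore $P_k$ has the same integral cap products as $N$, and it is a Poincar\'e complex.

\smallskip
\emph{Step 2: smoothing.}
The class $[N]+ce_1+cke_2$ is represented by a stable map from $S^n$ to the Thom spectrum of $\nu$. The cofibre of the map of Thom spectra induced by $P_k\to Y$ is $S^n\vee S^n$. In this cofibre our stable map is zero on homology, hence null-homotopic. So it lifts to the Thom spectrum of $P_k$, where it represents $[P_k]$. Transversality gives a degree one normal map to $P_k$.

Its surgery obstruction can be cancelled by adding a plumbing whose boundary is a homotopy sphere. By simply connected surgery \cite{Br}, there is thus a compact smooth simply connected manifold $W_k$, bounded by a homotopy sphere, such that $W_k\cup\mathrm{cone}(\partial W_k)\simeq P_k$. As in (\ref{eq:restrict}), this equivalence restricts to an equivalence $W_k\to\dot N$ which carries the boundary class to $\omega_k$.

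Let $s$ be the order of the finite group $\Theta_{n-1}$ of homotopy spheres. The boundary connected sum of $s$ copies of $W_k$ has standard boundary, and we cap it off with a disk to get a closed smooth manifold $M_k$. Let $X$ be the wedge of $s$ copies of $\dot N$. We obtain equivalences
$$\dot M_k\simeq X\qquad\text{with}\qquad\omega_{M_k}\longmapsto\omega+k\alpha ,$$
where $\omega$ is the sum of the $s$ copies of $\omega_N+c\alpha_1$, and $\alpha$ is the sum of the $s$ copies of $c\alpha_2$. Since $b_\alpha=0$, the products with values in $H^n(M_k;\z)=\z$ do not depend on $k$. This proves (1).

\smallskip
\emph{Step 3: rational homotopy types.}
Project $X$ to one wedge summand, include this summand into $N$, and retract rationally to $K\vee K$. This map kills $\omega_N$. It sends $\omega$ and $\alpha$ to non-zero multiples of the first and second copy of $\beta$. Hence $\lambda(\omega)$ and $\lambda(\alpha)$ are linearly independent.

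Let $\Phi$ be the finite group through which $\e(X_\q)$ acts in Proposition \ref{prop:orbit}(1). Suppose that $M_k$ and $M_l$ are rationally homotopy equivalent. By (\ref{eq:restrict}), there is $\phi\in\Phi$ such that
$$\phi\bigl(\lambda(\omega)+k\lambda(\alpha)\bigr)\in\q^\times\cdot\bigl(\lambda(\omega)+l\lambda(\alpha)\bigr).$$
By linear independence, $\phi$ and $k$ determine $l$. So each rational homotopy type contains at most $|\Phi|$ of the manifolds $M_k$, and a subsequence satisfies (2).
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:weights}]
The groups $H_{n-1}(\dot M)$ and $H_n(\dot M)$ are zero. By Proposition \ref{prop:vanish}(1), $\lambda$ vanishes on $\pi_{n-1}(\dot M)\otimes\q$ and on $\pi_n(\dot M)\otimes\q$. By naturality it vanishes on $\pi_n^0(M)$. Now apply Theorems \ref{thm:pinch} and \ref{thm:class}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} M.~Arkowitz and G.~Lupton, \emph{Rational obstruction theory and rational homotopy sets}, Math. Z. 235 (2000), 525--539.
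\bibitem{BB58} W.~D. Barcus and M.~G. Barratt, \emph{On the homotopy classification of the extensions of a fixed map}, Trans. Amer. Math. Soc. 88 (1958), 57--74.
\bibitem{Ba96} H.-J. Baues, \emph{On the group of homotopy equivalences of a manifold}, Trans. Amer. Math. Soc. 348 (1996), 4737--4773.
\bibitem{Br} W.~Browder, \emph{Surgery on simply-connected manifolds}, Springer, 1972.
\bibitem{Co} Y.~Cornulier, \emph{On the Koszul map of Lie algebras}, Forum Math. 28 (2016), 101--128.
\bibitem{CL} D.~Crowley and C.~L\"oh, \emph{Functorial seminorms on singular homology and (in)flexible manifolds}, Algebr. Geom. Topol. 15 (2015), 1453--1499.
\bibitem{CN} D.~Crowley and J.~Nordstr\"om, \emph{The rational homotopy type of $(n-1)$-connected manifolds of dimension up to $5n-3$}, J. Topol. 13 (2020), 539--575.
\bibitem{FHT} Y.~F\'elix, S.~Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Graduate Texts in Mathematics 205, Springer, 2001.
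\bibitem{FT} Y.~F\'elix and J.-C. Thomas, \emph{Monoid of self-equivalences and free loop spaces}, Proc. Amer. Math. Soc. 132 (2004), 305--312.
\bibitem{Go} T.~Goodwillie, \emph{Cyclic homology, derivations, and the free loopspace}, Topology 24 (1985), 187--215.
\bibitem{HS} I.~Hambleton and K.~S\"ozer, \emph{Braidings of self-equivalences and bordism}, arXiv:2610.11110.
\bibitem{KSZ} M.~Kreck, Y.~Su and S.~Zhu, \emph{On the homotopy automorphism group of simply-connected homology $\mathbb C\mathrm P^3$}, arXiv:2611.09976.
\bibitem{KNWY} K.~Kuribayashi, T.~Naito, S.~Wakatsuki and T.~Yamaguchi, \emph{A reduction of the string bracket to the loop product}, Algebr. Geom. Topol. 24 (2024).
\bibitem{MSZ} A.~Milivojevi\'c, J.~Stelzig and L.~Zoller, \emph{Poincar\'e dualization and Massey products}, arXiv:2203.15098.
\bibitem{NN} C.~Nagy and J.~Nordstr\"om, \emph{Rational homotopy and simply-connected $8$-manifolds}, arXiv:2105.13660.
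\bibitem{Pa} M.~Pamuk, \emph{Homotopy self-equivalences of manifolds}, arXiv:2610.02244.
\bibitem{Re} H.-J. Reiffen, \emph{Das Lemma von Poincar\'e f\"ur holomorphe Differentialformen auf komplexen R\"aumen}, Math. Z. 101 (1967), 269--284.
\bibitem{Stl} J.~Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983), 551--565.
\bibitem{St} J.~Stasheff, \emph{Rational Poincar\'e duality spaces}, Illinois J. Math. 27 (1983), 104--109.
\bibitem{Su} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977), 269--331.
\bibitem{VS} M.~Vigu\'e-Poirrier and D.~Sullivan, \emph{The homology theory of the closed geodesic problem}, J. Differential Geom. 11 (1976), 633--644.
\end{thebibliography}

\end{document}
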